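\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\N}{\mathcal N}
\newcommand{\E}{\mathcal E}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{\bf Finite order regularity of $\db$ on semialgebraic sets in $\C^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine on which closures of bounded semialgebraic open sets in $\C^2$ the $\db$ equation has $C^k$ solutions for every finite $k$. In particular, such solutions exist on every bounded semialgebraic pseudoconvex domain that is locally connected along its boundary, with a loss of derivatives linear in $k$. Examples show that a linear loss cannot be avoided in general, and that the result for domains fails in $\C^4$.
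\end{abstract}

\renewcommand{\thefootnote}{}
\footnotetext{2020 Mathematics Subject Classification. Primary 32W05; Secondary 14P10, 32V40.}
\footnotetext{Key words and phrases. $\db$, boundary regularity, semialgebraic set, Levi-flat hypersurface.}

\section{Introduction}

A subset of $\C^n$ is semialgebraic if it is a finite union of sets defined by finitely many real polynomial equations and inequalities. Many standard nonsmooth pseudoconvex domains are of this kind, among them the polyhedra defined by rational functions, the symmetrized bidisc, and the Hartogs triangle
$$\mathbb H=\{z\in\C^2: |z_1|<|z_2|<1\}.$$
Their boundaries may have corners, cusps, Levi-flat pieces, and points near which they are not graphs.

Kohn \cite{Ko} proved that $\db$ can be solved smoothly up to the boundary on every smoothly bounded pseudoconvex domain. The same conclusion was reached by Michel and Shaw \cite{MS} for transversal intersections of such domains, and by Dufresnoy \cite{Du} for compact sets with suitable Stein neighborhoods. Chaumat and Chollet \cite{CC} discovered that it fails on $\mathbb H$, although $C^k$ solutions exist there for every finite $k$. Estimates without loss on $\mathbb H$ were also obtained by Ma and Michel \cite{MM} in H\"older spaces and by Pan and Zhang \cite{PZ} in Sobolev spaces. See Khanh and Nguyen \cite{KN} for $L^p$ estimates on rational Hartogs triangles. These results use the explicit geometry of the triangle. On general subanalytic pseudoconvex domains, Schapira \cite{Sc} solved $\db$ with polynomial growth, which gives no regularity at the boundary.

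This leaves the question of which singular domains keep the finite order regularity that survives on $\mathbb H$. We answer it for semialgebraic sets in $\C^2$, without assuming transversality, a Lipschitz boundary or Stein neighborhoods. The only obstruction turns out to be the following local one.

\begin{definition}\label{peak}
Let $K\subset\C^2$ be compact. A point $p\in bK$ is an exterior peak point of $K$ if there are a ball $B$ centered at $p$, a component $V$ of $B\setminus K$ with $p\in\overline V$, and a holomorphic polynomial $h$ of degree at most $2$, such that $h(p)=0$ and $\re h\le -|z-p|^2$ on $V$.
\end{definition}

For instance, a smooth boundary point with negative Levi form is an exterior peak point. Below, $C^k(K)$ is the space of restrictions to $K$ of $C^k$ functions on $\C^2$.

\begin{theorem}\label{main}
Let $K$ be the closure of a bounded semialgebraic open set in $\C^2$. The following are equivalent.
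\begin{itemize}
\item[(a)] $K$ has no exterior peak point.
\item[(b)] The exterior peak points of $K$ are contained in a complex algebraic curve.
\item[(c)] There is an integer $c$ such that for each $k\in\mathbb Z^+$, some linear operator $\mathcal T_k$ satisfies
$$\db\mathcal T_kf=f\ \text{ on } K,\qquad \|\mathcal T_kf\|_{C^k(K)}\le C_k\|f\|_{C^{ck}(K)}$$
for all $\db$-closed $(0,1)$ forms $f\in C^{ck}(K)$.
\item[(d)] For each $\db$-closed $(0,1)$ form $f\in C^\infty(K)$, the equation $\db u=f$ has a solution $u\in C^1(K)$.
\end{itemize}
\end{theorem}

An open set $\Omega$ is called locally connected at $p\in b\Omega$ if $p$ has arbitrarily small neighborhoods whose intersections with $\Omega$ are connected.

\begin{cor}\label{dom}
Let $\Omega\subset\C^2$ be a bounded semialgebraic pseudoconvex open set that is locally connected at every boundary point outside some complex algebraic curve. Then (c) holds for $K=\overline\Omega$.
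\end{cor}

The connectedness hypothesis holds whenever the boundary is continuous, and also for all rational Hartogs triangles. By \cite{CC}, one cannot take $k=\infty$. Estimates on $\mathbb H$ itself are sharper than (c), but Example \ref{ex1} shows that in general $ck$ cannot be replaced by $k$ plus a constant. Example \ref{ex2} is a domain in $\C^4$ that satisfies the hypotheses of the corollary and carries a smooth datum with no solution continuous on the closure. We do not know what happens in $\C^3$.

We now outline the proof. As in the work of Laurent-Thi\'ebaut and Shaw \cite{LS}, duality moves the problem to the complement of $K$. There it becomes an inequality for a single function $\varphi$: a polynomial bound on $\db\varphi$ in terms of the distance to $K$ must imply a polynomial bound on $\varphi$. We prove this by the maximum principle along complex curves (compare Berndtsson \cite{Be} in one variable). The worst boundary singularities lie on an algebraic curve $\{Q=0\}$, and we suppress them by passing to $Q^N\varphi$. This step is the dual form of the truncation by Taylor polynomials in \cite{MM, PZ}.

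Away from the curve, small analytic discs lead from points near the non-flat part of the boundary to points farther from $K$. Near the Levi-flat part we follow the level curves of an algebraic first integral. The main difficulty is at the ends where these curves run into $\{Q=0\}$. An end is either a sector or a punctured disc, and the two kinds require different arguments.

Section 2 collects notation and background. Section 3 describes the boundary outside an algebraic curve. Section 4 contains the inequality on the complement, the proofs of Theorem \ref{main} and Corollary \ref{dom}, and the examples.

\section{Notations and preliminaries}

\subsection{Function spaces}

Let $K$ be as in Theorem \ref{main}. After a dilation, $K\subset\B:=\{|z|<\frac12\}$. We write
$$W=\C^2\setminus K,\qquad d=\dist(\cdot,K),\qquad e(\psi)=|\db\psi|+|\nabla\db\psi|,$$
and denote the unit disc by $\triangle$. Note that $d<1$ on $\B$. The space $C^k(K)$ carries the quotient norm. Since $K$ is the closure of its interior, derivatives of elements of $C^k(K)$ are well defined on $K$. We fix smooth functions $\theta_j$ that equal $1$ near $K$, are supported in $\{d\le2^{-j}\}$, and satisfy $|\nabla^i\theta_j|\le C_i2^{ij}$.

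\subsection{Semialgebraic sets}

We use freely the Tarski--Seidenberg theorem, stratification into Nash (that is, real analytic and semialgebraic) manifolds, and Hardt's triviality theorem; see \cite{BCR}. The latter says that a continuous semialgebraic map is trivial over each piece of a finite semialgebraic partition of its target. It implies that the connected components of the members of a semialgebraic family form such a family. The points where a semialgebraic set or function is real analytic form a semialgebraic set \cite{Ta}.

We need the \L ojasiewicz inequality in the following form. If $g\ge0$ and $P$ are semialgebraic functions on a set where $0<|P|\le\frac12$, and $g$ is bounded on $\{|P|\ge\delta\}$ for each $\delta>0$, then
\begin{equation}\label{loj}
g\le|P|^{-c}\quad\text{for some } c\in\mathbb Z^+.
\end{equation}
A subset of $\C^2$ is called \emph{negligible} if a nonzero holomorphic polynomial vanishes on it.

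\begin{lem}\label{neg}
A semialgebraic subset of $\C^2$ that is not negligible contains a totally real Nash surface.
\end{lem}

\begin{proof}
A stratum of dimension at least $3$ contains such a surface. So does a stratum of dimension $2$, unless it is a complex curve. On a point, a Nash arc or a Nash complex curve, the functions $z_1,z_2$ are algebraically dependent over $\C$.
\end{proof}

Let $X\subset\C^2$ be closed and semialgebraic with empty interior, and let $M\subset X$ be a Nash surface. A \emph{generic} point of $M$ means a point of a suitable dense open subset. Near a generic point, $X\setminus M$ consists of finitely many disjoint real analytic hypersurfaces with boundary $M$. We call them \emph{sheets}; they cut a neighborhood into \emph{sectors}. Take any real analytic coordinates $(x,y)\in\R^2\times\R^2$ with $M=\{y=0\}$. By the Puiseux theorem with parameters \cite{Pa}, near a generic point and after a linear change of $y$, each sheet is a graph
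\begin{equation}\label{pui}
y_2=\sum_{j\ge r}g_j(x)|y_1|^{j/r},\qquad y_1<0,
\end{equation}
where $r\in\mathbb Z^+$ and the sum is analytic in $(x,|y_1|^{1/r})$ up to $y_1=0$. Angles of sectors are measured in the normal plane of $M$. Whether an angle is less than, equal to or greater than $\pi$ does not depend on the coordinates.

\subsection{A maximum principle along curves}

\begin{lem}\label{mp}
Let $X\subset\C^2$ be a nonsingular complex curve, let $\psi$ be smooth near $p\in X$ with $\psi(p)\ne0$, and let $\chi\in C^2(X)$ be such that $\chi-|z|^2$ is subharmonic. If $\log|\psi|+\chi$ has a local maximum on $X$ at $p$, then, with an absolute constant $C$,
$$|\psi(p)|\le C\,(1+|\nabla\chi(p)|)\,e(\psi)(p).$$
\end{lem}

\begin{proof}
Parametrize $X$ by a variable $\zeta$, with unit speed at $p$. Let $u=\psi|_X$ and $\delta=e(\psi)(p)/|\psi(p)|$. At $p$ we have $|u_{\bar\zeta}/u|+|u_{\zeta\bar\zeta}/u|\le C\delta$. The first derivative test gives $|u_\zeta/u|\le C\delta+|\nabla\chi|$. The second derivative test then gives
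$$1\le\chi_{\zeta\bar\zeta}\le-\re\Big(\frac{u_{\zeta\bar\zeta}}{u}-\frac{u_\zeta u_{\bar\zeta}}{u^2}\Big)\le C\delta\,(1+\delta+|\nabla\chi|).\qedhere$$
\end{proof}

\section{Boundary geometry outside an algebraic curve}

In this section we assume (b) of Theorem \ref{main}. Let $H$ be the semialgebraic set of points near which $bK$ is a real analytic Levi-flat hypersurface.

\subsection{A normal form along totally real surfaces}

\begin{lem}\label{nf}
There is an integer $n\ge3$, depending only on $K$, with the following property. Let $M\subset bK$ be a totally real Nash surface. Near a generic point $p\in M$, the set $K$ is a closed sector between two sheets, and its angle is either everywhere less than $\pi$ or everywhere equal to $\pi$. For either sheet $\Sigma$ there are holomorphic coordinates $z=x+iy$ centered at $p$ in which
$$M=\{y=0\},\qquad \Sigma=\{y_2=g(x,y_1),\ y_1<0\},\qquad K\subset\{y_2\le g(x,y_1)\},$$
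where $g=0$ for $y_1\ge0$. One of the following holds.
\begin{itemize}
\item[i)] $g\equiv0$ and $\Sigma\subset H$. If $p\notin H$, then $K\cap\{y_2=0\}=\overline\Sigma$ near $p$.
\item[ii)] $\Sigma\cap H=\emptyset$, and for $y_1<0$ the function $g$ has an expansion \eqref{pui} with leading term $-\kappa(x)|y_1|^\alpha$, where $\kappa>0$ and $1<\alpha\le n-1$.
\end{itemize}
\end{lem}

\begin{proof}
Apply \eqref{pui} to $X=bK$. Since $K$ is the closure of its interior, there is at least one sheet, and every sheet has $K$ on one side and $W$ on the other.

Along $M$, a sheet $\Sigma$ leaves $M$ in the direction $Jv$, where $J$ is the complex structure and $v$ is a nonvanishing real analytic vector field tangent to $M$. Choose analytic coordinates on $M$ with $v=-\partial/\partial x_1$, and complexify them. Then $\Sigma$ is a graph $y_2=g$ over $y_1<0$ with $g=o(|y_1|)$. Changing the sign of $z_2$ if necessary, we may assume that $W$ lies above $\Sigma$. Near a generic point, either $g\equiv0$, or $g$ has leading term $-\kappa(x)|y_1|^\alpha$ with $\kappa\ne0$ and $\alpha>1$. In the second case the Levi form of $y_2-g$ on the unit complex tangent is
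\begin{equation}\label{levi}
\tfrac14\alpha(\alpha-1)\kappa(x)|y_1|^{\alpha-2}(1+o(1)).
\end{equation}
If $\kappa<0$, the points of $\Sigma$ near $M$ are exterior peak points, contrary to (b). Hence $\kappa>0$.

Let $\Sigma_+$ be the set of analytic points of $bK$ with nonzero Levi curvature. By \eqref{loj}, there is $n\ge3$ such that this curvature is at least $\min\{\frac12,\dist(\cdot,\overline{\Sigma_+}\setminus\Sigma_+)\}^{n-3}$ in modulus, up to a constant. Near $p$ the set $\overline{\Sigma_+}\setminus\Sigma_+$ lies in $M$. Thus \eqref{levi} gives $\alpha\le n-1$.

Suppose that a sector of $W$ has angle less than $\pi$ at a point of $M$. After a real affine change of $z$, the point is $0$ and the sector lies in $\{y_2\ge\delta|y|\}$ for some $\delta>0$. On this sector $\re(iz_2-z_1^2-z_2^2)\le-|z|^2$ near $0$. A multiple of the quadratic Taylor polynomial of this function in the original coordinates shows that the point is an exterior peak point. By (b), all sectors of $W$ therefore have angle at least $\pi$ near a generic $p$.

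If a sector of $W$ has angle identically $\pi$, its two sheets are graphs over $y_1<0$ and $y_1>0$ in the same coordinates. By \eqref{levi}, each of them lies either in $\{y_2=0\}$ or in $\{y_2<0\}$. A second sector of $W$ would also have angle $\pi$, and by symmetry its sheets would lie in $\{y_2\ge0\}$. This would leave no interior points of $K$ near $p$. Thus there is exactly one sector of $W$.

It follows that $K\subset\{y_2\le0\}$ for $y_1\ge0$. For $y_1>0$ the inequality is strict on $K$, unless the second sheet is $\{y_2=0,\ y_1>0\}$. In case i), this exception means that $p\in H$.
\end{proof}

\subsection{Analytic discs near the non-flat part}

With $n$ as in Lemma \ref{nf}, we say that $\xi\in\B\setminus K$ \emph{escapes} if there is a polynomial immersion $\gamma:\overline\triangle\to\B$ of degree at most $2n$ with $\gamma(0)=\xi$ and
\begin{equation}\label{esc}
|\gamma-\xi|\le d(\xi)^{1/n},\quad d\circ\gamma\ge d(\xi)^2\ \text{ on }\overline\triangle,\qquad d\circ\gamma\ge2d(\xi)\ \text{ on }b\triangle.
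\end{equation}
Let $W_0$ be the set of points of $\B\setminus K$ that do not escape and for which no nearest point of $K$ lies in $H$. It is semialgebraic.

\begin{lem}\label{disc}
The set $\overline{W_0}\cap K$ is negligible.
\end{lem}

\begin{proof}
We begin with a model. Let $G\subset\R^2$ be closed and convex, containing no line, and let $y^0\notin G$. After a real affine change, $y^0=0$ and $G\subset\{y_2\le-1-|y_1|\}$. On the disc $\zeta\mapsto(\zeta,i\zeta^2/(2R))$, $|\zeta|\le R$, one has
$$y_2+1+|y_1|\ge1+|\zeta|^2/(2R).$$
Hence there are immersed quadratic discs centered at $iy^0$ that avoid the tube $\R^2+iG$ and whose boundaries are arbitrarily far from it.

Suppose the lemma fails. By Lemma \ref{neg}, $\overline{W_0}\cap K$ contains a totally real Nash surface $M$. Take $p\in M$ as in Lemma \ref{nf} and $\xi_j\in W_0$ tending to $p$. Then $p\notin H$. Put $d_j=d(\xi_j)$, let $p_j\in K$ be a nearest point to $\xi_j$, and put $s_j=\dist(p_j,M)$. We pass to subsequences freely.

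We claim that, in one of the coordinate systems of Lemma \ref{nf}, there are immersed discs $\gamma_j$ of degree at most $2$, centered at $\xi_j$, with
\begin{equation}\label{claim}
\operatorname{diam}\gamma_j=O(d_j^{1/(n-1)}),\quad d\circ\gamma_j\ge\delta d_j\ \text{ on }\overline\triangle,\quad d\circ\gamma_j\ge3d_j\ \text{ on }b\triangle,
\end{equation}
where $\delta>0$ is independent of $j$. Replacing the inverse coordinate map by its Taylor polynomial of degree $n$ at the center moves these discs by $o(d_j)$. So the claim shows that $\xi_j$ escapes for large $j$, which is a contradiction. To prove it, we translate by $-\re\xi_j$ and then divide $z_1$ and $z_2$ by suitable positive factors.

\emph{Case 1: the angle is less than $\pi$ and $s_j=O(d_j)$.} Divide both coordinates by $d_j$. Then $K$ converges locally to the tube over a closed convex sector $G$ of angle less than $\pi$, and $\xi_j$ converges to a point $iy^0$ with $y^0\notin G$. The model discs give \eqref{claim}.

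In the remaining cases we select a sheet $\Sigma$ of type ii). If $s_j/d_j\to\infty$, we take the sheet containing $p_j$; it is of type ii) because $p_j\notin H$. If $s_j=O(d_j)$ and the angle is $\pi$, we take any sheet of type ii); one exists because $p\notin H$. In both situations the value of $y_2-g$ at $\xi_j$ is comparable to $d_j$. Moreover, $d$ is at least a fixed multiple of $y_2-g$ near $p$, since $g$ is Lipschitz and $K\subset\{y_2\le g\}$.

\emph{Case 2: $s_j=O(d_j^{1/\alpha})$.} Divide $z_1$ by $d_j^{1/\alpha}$ and $z_2$ by $d_j$. Then $\{y_2\le g\}$ converges to the tube over
$$G=\{y_2\le-\kappa(0)\max(-y_1,0)^\alpha\}.$$
This set is convex and contains no line, and $\xi_j$ converges to a point outside the tube. The model discs again give \eqref{claim}, with diameter $O(d_j^{1/\alpha})$.

\emph{Case 3: $s_j/d_j^{1/\alpha}\to\infty$.} Divide $z_1$ by $s_j$ and $z_2$ by $s_j^\alpha$. Then $\xi_j$ converges to a point of the strictly pseudoconvex hypersurface $\{y_2=-\kappa(0)|y_1|^\alpha,\ y_1<0\}$, and near that point $\Sigma$ converges to this hypersurface in $C^3$. The rescaled height of $\xi_j$ above $\Sigma$ is comparable to $h_j=d_js_j^{-\alpha}\to0$.

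Take the quadratic curve determined by the Levi polynomial at the point of $\Sigma$ vertically below $\xi_j$, and translate it to pass through $\xi_j$ at $\zeta=0$. For $|\zeta|$ below a fixed bound, the height along this curve is at least a fixed multiple of $h_j+|\zeta|^2$. Restrict it to $|\zeta|\le A\sqrt{h_j}$, with $A$ large and fixed. Before rescaling, the resulting disc has diameter $O(s_j\sqrt{h_j})=O(d_j^{1/\max(\alpha,2)})$. This proves \eqref{claim}.
\end{proof}

\subsection{The Levi-flat part and its ends}

The construction of a multivalued first integral from Segre varieties in the next lemma is known for Levi-flat hypersurfaces; see \cite{SS}. We include it because we need to control its position relative to $K$.

\begin{lem}\label{fi}
There are a nonzero polynomial $P$ with zero set $Z\supset\overline{W_0}\cap K$, and finitely many irreducible polynomials $A_\nu(z,w)$, each involving both $z$ and $w$, with the following properties. Let $Y$ be the disjoint union of the surfaces $\{A_\nu=0,\ z\notin Z\}$, let $\pi=z$, and let $F=t+i\tau$ be the function $w$ on $Y$.
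\begin{itemize}
\item[i)] $\pi:Y\to\C^2\setminus Z$ is a finite unramified covering, $dF\ne0$ everywhere, and $dF\wedge dP\not\equiv0$ on each component of $Y$.
\item[ii)] There is a continuous semialgebraic section $\sigma:H\setminus Z\to Y$ such that $|F\circ\sigma|<1$, and $\pi^{-1}(K)=\{\tau\le0\}$ near each point of its image.
\item[iii)] The closure $L$ of this image in $Y$ is relatively open in $\pi^{-1}(K)\cap\{\tau\ge0\}$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\rho(z,\bar z)$ be a nonzero real polynomial vanishing on $bK$. For a holomorphic disc $\gamma$ in $H$, polarization gives $\rho(\gamma(\zeta),\overline{\gamma(\zeta')})=0$. Thus $\gamma$ lies in an algebraic curve of degree at most $\deg\rho$. Indeed, one uses $\rho(\cdot,\overline{\gamma(\zeta')})$ if this is nonzero for some $\zeta'$, and otherwise the conjugate of a nonzero coefficient of $\rho$ as a polynomial in $z$.

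So the germ of the Levi leaf at $p\in H$ lies in an irreducible curve of bounded degree. This is the only irreducible curve whose intersection with $H$ has real dimension $2$ at $p$. Its normalized coefficients define a semialgebraic map on $H$, constant on leaves, with one-dimensional image. Compose this map with a generic real linear function and then with $s\mapsto s/\sqrt{1+s^2}$. We obtain a semialgebraic function $t:H\to(-1,1)$ that is constant on leaves and has negligible level sets.

The set where $t$ fails to be real analytic with $dt\ne0$ is a nowhere dense union of leaves, so it is negligible by Lemma \ref{neg}. The rest of $H$ has finitely many components $H_\nu$. On each of them $t$ is a real analytic CR function, and hence extends to a holomorphic function $F$ nearby. Change its sign if necessary so that $\im F>0$ on the side of $W$. On a totally real Nash surface in $H_\nu$, the functions $z_1,z_2,t$ are algebraically dependent. Therefore $A_\nu(z,F(z))=0$ near $H_\nu$ for an irreducible polynomial $A_\nu$.

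Let $P$ vanish on the negligible sets found so far, on the zeros of the leading coefficients and discriminants of the $A_\nu$ with respect to $w$, and on the projections of the critical sets of $w$. Put $\sigma(p)=(p,t(p))$. Then ii) and the first two statements in i) hold.

We show that the points of $L$ where iii) fails have negligible projection. Otherwise the projection contains a totally real Nash surface $M$. Let $p\in M\setminus Z$ be generic, and let $q\in L$ be such a point over $p$. By ii), $p\notin H$. By Lemma \ref{nf}, $q$ is then in the closure of $\sigma(\Sigma)$ for a sheet $\Sigma$ of type i). Identify a neighborhood of $q$ with its projection. Since $\tau$ vanishes on $\Sigma$ and $d\tau\ne0$, it is a positive multiple of $y_2$. Lemma \ref{nf} gives $K\cap\{\tau\ge0\}=\overline\Sigma\subset L$ near $q$, a contradiction.

We add this negligible set to $Z$. Finally, multiplying $P$ by a generic affine function yields the last statement in i). Enlarging $Z$ does not affect the other properties.
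\end{proof}

If $H$ is empty, so is $Y$, and all statements about $Y$ below are vacuous. Scale $P$ so that $|P|\le\frac12$ and $|\nabla P|\le1$ on the unit ball. We regard functions on $\C^2$ as functions on $Y$, and give $Y$ the pulled-back Euclidean metric. For $q$ over $\overline\B$, the ball of radius $|P(q)|$ about $q$ projects isometrically. Only smaller distances will be used.

By iii) and \eqref{loj}, for a large integer $c_0$ the closed neighborhood
$$\N=\{q\in\pi^{-1}(\overline\B):\dist(q,L)\le|P(q)|^{c_0}\}$$
of $L$ meets $\pi^{-1}(K)\cap\{\tau\ge0\}$ only in $L$. Increasing $c_0$, we may also assume that $\N$ stays away from $\pi^{-1}(b\B)$ and that $|F|<2$ on $\N$. Near each point of $L$ we have $\tau\le Cd$ by iii). Hence \eqref{loj} gives an integer $c_1\ge c_0$ with
\begin{equation}\label{N1}
d\ge\tau|P|^{c_1}\ \text{ on }\N,\qquad d\ge|P|^{c_1}\ \text{ on }b\N\cap\{\tau\ge0\}\text{ and on }W_0.
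\end{equation}
Over $\overline\B$, both $|\nabla F|^{-1}$ and $|\nabla^2F|$ are bounded by powers of $|P|^{-1}$. We apply Taylor's formula along the normal to $H$ and increase $c_1$. If $z\in\B$ has a nearest point in $H$ and $0<d(z)<|P(z)|^{c_1}$, it follows that
\begin{equation}\label{N2}
z=\pi(q)\ \text{ for some } q\in\N\text{ with }\tau(q)\ge d(z)|P(z)|^{c_1}.
\end{equation}

Next we describe $\N_0:=\N\cap\{\tau=0\}$ near $Z$. By i), the map $(F,P):Y\to\C^2$ is a finite unramified covering over $\{(w,v):vD(w,v)\ne0\}$, for some polynomial $D$ with $D(\cdot,0)\not\equiv0$. Let $l_0$ be its degree. Choose a finite set $T\subset\R$ containing $\pm2$ and the real parts of the zeros of $D(\cdot,0)$, and put
$$\eta(t)=\min\{\tfrac12,\dist(t,T)\}.$$
After enlarging $T$, there is an integer $c_2$ with the following two properties.
\begin{itemize}
\item The polynomial $D$ has no zeros on
$$\mathcal R=\{(w,v):|w|\le3,\ 0<|v|\le\eta(\re w)^{c_2}\},$$
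and over $\mathcal R$ the local inverses of $(F,P)$ have first derivatives bounded by $|v|^{-c_2}$. The bound follows from \eqref{loj}.
\item For each component $I$ of $(-2,2)\setminus T$, the map $(t,|P|):\N_0\to\R^2$ is trivial over $\Delta_I=\{(t,\varrho):t\in I,\ 0<\varrho\le\eta(t)^{c_2}\}$. This follows from Hardt's theorem and \eqref{loj}.
\end{itemize}

The finitely many components $\E$ of the preimages of the sets $\Delta_I$ are called \emph{ends}. A fiber of an end is a compact connected subset of $\{F=t,\ |P|=\varrho\}$, which is a finite union of circles. Either all fibers of $\E$ are full circles, and we call $\E$ \emph{circular}, or they are all arcs or points, and we call $\E$ \emph{sectorial}.

A sectorial end is contractible, so $\arg P$ has a continuous branch on it. This branch is bounded, because the semialgebraic set $\E\cap\{P>0\}$ has finitely many components. Hence there is $\beta\in(0,1)$ such that on every sectorial end a branch of $P^\beta$ satisfies
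\begin{equation}\label{beta}
\re P^\beta\ge\tfrac12|P|^\beta.
\end{equation}

Finally, put $c_3=c_1+c_2+2$. A \emph{vertical segment} is a lift to $Y$ of a segment $\{(t+is,v):0\le s\le s_0\}\subset\mathcal R$ with $s_0\le|v|^{c_3}$. Its length is at most $\frac14|P|^{c_1}$, so \eqref{N1} gives the following.

\begin{lem}\label{vert}
If a vertical segment meets $\N$, then either it lies in the interior of $\N$, or $d>|P|^{c_1+1}$ along it. In both cases $d\ge\tau^2$ along it.
\end{lem}

\section{Finite order regularity}

\subsection{A weighted estimate on the complement}

The goal of this subsection is the following a priori inequality.

\begin{pro}\label{key}
Assume (b) of Theorem \ref{main}. There is an integer $c\ge1$, depending only on $K$, such that for each $k\in\mathbb Z^+$ and all $\varphi\in C_c^\infty(\B)$,
$$\sup_W d^{ck}|\varphi|\le C_k\sup_W d^k e(\varphi).$$
\end{pro}

We first introduce the weights. Fix an integer $a>c_1$ with $(1+2^{1-a/n})^a\le2$, and let $b=a+2c_3$. A point is called \emph{deep} if $d>|P|^a$ there. Let $P_1$ be a nonzero multiple of $\prod_\nu\prod_{s\in T}A_\nu(z,s)$ with $|P_1|\le1$ on $\B$, and put $Q=PP_1$.

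Two parameters remain. The integer $N$ will be a large multiple of $k$, where the multiple depends only on $K$. After $N$, we choose $\epsilon>0$ small, depending on $K$ and $k$. Constants denoted by $C$ or implicit in $\lesssim$ may depend on $K$, $k$ and $N$, but not on $\varphi$ or $\epsilon$.

Put $R(t)=\epsilon\,\eta(t)^{4c_2}$ and $\tau_0=\min\{|P|,R(t)\}^b$, and define
$$\omega_0=\Big(\frac{d}{\max\{d,|P|^a\}}\Big)^{2k}\ \text{ on }\B\setminus Z,\qquad
\omega_1=\Big(\frac{\tau}{\max\{\tau,\tau_0\}}\Big)^{2k}\ \text{ on }\N\cap\{\tau>0\}.$$
Since $A_\nu(z,F)=0$, we have $|P_1|\lesssim\dist(F,T)$ on $\N$. Consequently
\begin{equation}\label{t0}
\max\{\tau,\tau_0\}\ge\delta_\epsilon|Q|^{4bc_2}\quad\text{on }\N\cap\{\tau>0\},
\end{equation}
for some $\delta_\epsilon>0$.

By homogeneity we may assume that $d^ke(\varphi)\le1$ on $W$. Set
$$\psi=Q^N\varphi,\qquad \lambda=|z|^2+|P|^{\beta/8},\qquad \Psi=|\psi|\exp\lambda,$$
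$$S_0=\sup\Psi\omega_0,\qquad S_1=\sup\Psi\omega_1,\qquad S=\max\{S_0,S_1\}.$$
These suprema are finite. When positive they are attained, by \eqref{t0} and because $\Psi$ vanishes on $\{Q=0\}$. As $\omega_0\ge d^{2k}$, we have
\begin{equation}\label{crude}
\Psi\le Sd^{-2k},\qquad e(\psi)\lesssim|Q|^{N-1}d^{-k}\qquad\text{on }W.
\end{equation}
Also $\Psi\le S$ at all deep points.

We shall bound $S$ independently of $\varphi$. The hardest case is that of a maximum at a corner of the weight $\omega_1$ along a level curve of $F$. The next two lemmas treat this case, in which
\begin{equation}\label{kink}
\begin{gathered}
S=\Psi(q)>0\ \text{ at a point }q\in\N\text{ that is not deep},\\
F(q)=w_0=t+i\varrho^b,\qquad \varrho:=|P(q)|\le R(t).
\end{gathered}
\end{equation}
The set $\{|w-t|\le\varrho,\ 0<|v|\le\varrho^{1/2}\}$ lies in $\mathcal R$. The component of its preimage containing $q$ thus has a holomorphic parametrization $\Theta(w,\zeta)$ with
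$$F\circ\Theta=w,\qquad P\circ\Theta=\zeta^l,\qquad l\le l_0.$$
Write $q=\Theta(w_0,\zeta_0)$. By Lemma \ref{vert}, the point $\Theta(t,\zeta_0)$ lies in the interior of $\N$. In particular it belongs to an end $\E$.

\begin{lem}\label{sect}
If \eqref{kink} holds and $\E$ is sectorial, then $S\lesssim1$.
\end{lem}

\begin{proof}
Consider the compact set
$$X=\{\zeta:\Theta(t,\zeta)\in\E,\ \varrho/2\le|\zeta|^l\le\varrho^{1/2}\}$$
and the curve $\gamma(\zeta)=\Theta(w_0,\zeta)$. The point $\zeta_0$ is interior to $X$. For $\zeta\in X$, a vertical segment joins $\Theta(t,\zeta)$ to $\gamma(\zeta)$, so $d\circ\gamma\ge\varrho^{2b}$ on $X$.

Fix a smooth function $\vartheta:\R\to[0,1]$ that equals $0$ on $(-\infty,2]$ and $1$ on $[3,\infty)$. With the branch of $P^\beta$ at $\Theta(t,\zeta)$ given by \eqref{beta}, define on $X$
$$\chi=\lambda\circ\gamma-\varrho^{-3\beta/4}\,\vartheta(|P|/\varrho)\re P^\beta .$$
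Then $\chi\le\lambda\circ\gamma$, with equality at $\zeta_0$. In the variable $P$, the Laplacian of the subtracted term is supported in $2\varrho\le|P|\le3\varrho$ and is $O(\varrho^{\beta/4-2})$. On that set the Laplacian of $|P|^{\beta/8}$ is comparable to $\varrho^{\beta/8-2}$. Hence $\chi-|z|^2$ is subharmonic along the curve if $\epsilon$ is small.

The function $U=\log|\psi\circ\gamma|+\chi$ equals $\log S$ at $\zeta_0$. We check that $U\le\log S$ at the three kinds of boundary points of $X$.
\begin{itemize}
\item If $\Theta(t,\zeta)\in b\N$, then $\gamma(\zeta)$ is deep by Lemma \ref{vert}.
\item If $|P|=\varrho/2$, then $\gamma(\zeta)$ either is deep, or lies in $\N$ and has $\omega_1=1$.
\item If $|P|=\varrho^{1/2}$, then \eqref{crude} and \eqref{beta} give, for small $\epsilon$,
$$U\le\log S+4kb\log(1/\varrho)-\tfrac12\varrho^{-\beta/4}\le\log S.$$
\end{itemize}
So $U$ attains its maximum, which is at least $\log S$, at an interior point of $X$. There $|\nabla\chi|\lesssim\varrho^{-2}$ and $|Q|\le\varrho^{1/2}$. Lemma \ref{mp} and \eqref{crude} yield $S\lesssim\varrho^{-2+(N-1)/2-2kb}\le1$ for large $N$.
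\end{proof}

\begin{lem}\label{circ}
If \eqref{kink} holds and $\E$ is circular, then $S\le1$.
\end{lem}

\begin{proof}
Since $\E$ is trivial over $\Delta_I$ with circles as fibers, $\Theta(w,\zeta)\in\N_0$ for all real $w$ and all $\zeta$ in the domain of $\Theta$. Write
$$s=\im w,\qquad r=|\zeta_0|=\varrho^{1/l},\qquad m=lc_3,\qquad N_0=8kl_0b+2,$$
and let $g=\zeta^{-N_0}\,\psi\circ\Theta$. By Lemma \ref{vert}, $d\circ\Theta\ge s^2$ on the region
$$|w-t|\le\varrho,\qquad 0<s\le|\zeta|^m,\qquad |\zeta|\le r^{1/2}.$$
There the first derivatives of $\Theta$ are $O(s^{-1})$. Hence \eqref{crude} gives
\begin{equation}\label{gb}
|g|\le Ss^{-4k}|\zeta|^{-N_0},\qquad |\db g|\lesssim s^{-2k-1}|\zeta|^{N-N_0-1}.
\end{equation}
We also have $|g|\le\|\varphi\|_\infty|\zeta|^{N-N_0}$, which will be used only qualitatively.

Let $\delta=(r/2)^m$. For small $\epsilon$ we have $r\le\frac14$, so $r^{2m}\le\delta\le\varrho$ and $\im w_0\le\delta/4$. On the upper half of the disc $\{|w-t|<\delta\}$, define
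$$h(w)=\frac1{2\pi i}\int_{|\zeta|=s^{1/m}}\frac{g(w,\zeta)}{\zeta-\zeta_0}\,d\zeta .$$
The circle of integration has radius at most $r/2$. By Stokes' theorem, the derivative of the integral with respect to this radius involves only $g_{\bar\zeta}$. Thus \eqref{gb} implies
$$|h|\lesssim Ss^{-4k-N_0},\qquad |h_{\bar w}|\lesssim s^{-2k-2+(N-N_0-1)/m}\le r^{N'},$$
where $N'=N-N_0-1-m(2k+2)$. We take $N$ so large that $N'\ge18m(4k+N_0)$ for all $l\le l_0$.

The qualitative bound on $g$ shows that $h\to0$ uniformly as $s\to0$. Extend $h$ by zero to the lower half disc. The extension is continuous, and its distributional $\bar w$-derivative is $O(r^{N'})$. Subtracting the Cauchy transform of this derivative, we obtain a holomorphic function $h_0$ on the whole disc with $|h-h_0|\lesssim r^{N'}$. Therefore
$$|h_0|\lesssim r^{N'}\ \text{ for }s\le0,\qquad |h_0|\lesssim(S+1)s^{-4k-N_0}\ \text{ for }s>0.$$
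Apply the Poisson inequality to $\log|h_0|$ on the circle $|w-t|=\delta/2$. The normalized Poisson kernel at $w_0$ lies between $\frac13$ and $3$, and the mean of $\log(1/s)$ over the upper half circle is at most $\log(1/\delta)+C$. It follows that
$$|h_0(w_0)|\lesssim(S+1)\,r^{N'/6}\,\delta^{-\frac32(4k+N_0)}\le S+1.$$
Hence $|h(w_0)|\lesssim S+1$ as well.

Now use the Cauchy--Green formula for $g(w_0,\cdot)$ on the annulus $(\im w_0)^{1/m}<|\zeta|<r^{1/2}$. The integral over the inner circle is $h(w_0)$. The other two terms are estimated by \eqref{gb} with $s=r^{lb}$. We get
$$|g(w_0,\zeta_0)|\lesssim(S+1)\,r^{-4klb-N_0/2}.$$
By the choice of $N_0$,
$$S\lesssim|\psi(q)|=r^{N_0}|g(w_0,\zeta_0)|\lesssim(S+1)\,r\le(S+1)\,\epsilon^{1/l_0}.$$
For small $\epsilon$ this forces $S\le1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
We may assume $S>0$. Note that $\lambda-|z|^2$ is plurisubharmonic and $|\nabla\lambda|\lesssim|P|^{-1}$. We distinguish three cases.

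\emph{Case 1: $S$ is attained at a deep point.} Since $\omega_1\le1=\omega_0$ at deep points, $\Psi$ has a local maximum there, equal to $S$. Lemma \ref{mp} on any complex line, together with \eqref{crude}, gives $S\lesssim|P|^{N-2-ak}\le1$.

\emph{Case 2: $S=S_0>S_1$ is attained at a point $\xi$ that is not deep.} Then $0<d(\xi)<|P(\xi)|^{c_1}$, so $\xi\notin W_0$ by \eqref{N1}. If $\xi$ had a nearest point in $H$, then \eqref{N2} and $b\ge a+c_1$ would give a point over $\xi$ with $\omega_1\ge\omega_0(\xi)$. This contradicts $S_0>S_1$. Thus $\xi$ escapes, along a disc $\gamma$ as in \eqref{esc}.

Since $|\gamma-\xi|\le|P(\xi)|^{a/n}\le2^{1-a/n}|P(\xi)|$, the choice of $a$ gives $|P\circ\gamma|^a\le2|P(\xi)|^a$. On $b\triangle$ we therefore have $\omega_0\circ\gamma\ge\omega_0(\xi)$, and hence $\Psi\circ\gamma\le\Psi(\xi)$. So $\Psi\circ\gamma$ attains its maximum at an interior point. Lemma \ref{mp} and \eqref{crude} at that point give
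$$S=\Psi(\xi)\omega_0(\xi)\lesssim|P(\xi)|^{N-2}d(\xi)^{-2k}\omega_0(\xi)=|P(\xi)|^{N-2-2ak}\le1.$$

\emph{Case 3: $S=S_1$ is attained at a point $q$ that is not deep.} By \eqref{N1}, $q$ is interior to $\N$. If $\tau=\tau_0$ and $|P|\le R(t)$ at $q$, then \eqref{kink} holds, and Lemmas \ref{sect} and \ref{circ} give $S\lesssim1$.

Otherwise consider the curve $\{F=F(q)\}$ near $q$, on which $t$ and $\tau$ are constant. If $\tau>\tau_0$ or $|P|>R(t)$ at $q$, then $\omega_1$ is constant on it. In the remaining situation, $\omega_1\ge(\tau/|P|^b)^{2k}$ on it, with equality at $q$. So Lemma \ref{mp} applies with $\chi=\lambda$ or with $\chi=\lambda-2kb\log|P|$. Using \eqref{N1}, \eqref{crude} and then \eqref{t0}, we obtain at $q$
$$S\lesssim|P|^{-1}|Q|^{N-1}d^{-k}\omega_1\le|Q|^{N-2-c_1k}\max\{\tau,\tau_0\}^{-k}\le\delta_\epsilon^{-k},$$
provided $N\ge2+c_1k+4bc_2k$.

Each condition on $N$ above is met by a fixed multiple of $k$. Fix such an $N$, and then fix $\epsilon$. We have bounded $S$ independently of $\varphi$, so \eqref{crude} gives
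$$|\varphi|\le C_k|Q|^{-N}d^{-2k}\quad\text{on }W.$$

It remains to remove the factor $Q$. Fix a unit vector $v$ at which the top degree part of $Q$ does not vanish, and let $z\in\B\setminus K$. The polynomial $\zeta\mapsto Q(z+\zeta v)$ has $\deg Q$ roots, and its leading coefficient does not depend on $z$. By the pigeonhole principle, it is at least a fixed multiple of $d(z)^{\deg Q}$ in modulus on some circle $|\zeta|=r$ with $d(z)/4\le r\le d(z)/2$. The Cauchy--Green formula inside this circle yields $|\varphi(z)|\le C_kd(z)^{-2k-N\deg Q}$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
The implications (a)$\Rightarrow$(b) and (c)$\Rightarrow$(d) are clear.

(b)$\Rightarrow$(c). Let $k'=k+8$ and $m=ck'+1$, with $c$ from Proposition \ref{key}. Let $f\in C^m(K)$ be $\db$-closed, and extend it to a $C^m$ form with compact support. The function $\mu=\db_1f_2-\db_2f_1$ vanishes on the interior of $K$, so $|\mu|\le Cd^{m-1}$. Hence
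$$\Big|\int\mu\varphi\,dV\Big|\le C\sup_Wd^{k'}e(\varphi),\qquad\varphi\in C_c^\infty(\B).$$
By the Hahn--Banach and Riesz theorems, there is a $(0,1)$ current $g$ on $\B$ with $\db g=\db f$, whose coefficients are sums of derivatives of order at most $1$ of measures $d^{k'}\nu$, with $\nu$ finite. Let $u_0$ be a distribution on $\B$ with $\db u_0=f-g$. We regularize $u_0$ near $K$.

Take a radial function $\rho_0\in C_c^\infty(\{|z|<1\})$ of integral $1$, and set $\rho_j(z)=2^{4j}\rho_0(2^jz)$. By Newton's theorem, $\rho_1-\rho_0=\Delta\phi$ with $\phi\in C_c^\infty(\{|z|<1\})$. With $\phi_j(z)=2^{2j}\phi(2^jz)$, for large $j$ we have near $K$
$$u_0*(\rho_{j+1}-\rho_j)=f^{(j)}-g^{(j)},$$
where
$$f^{(j)}=4\sum_{i=1}^2f_i*\partial_i\phi_j,\qquad g^{(j)}=4\sum_{i=1}^2g_i*\partial_i\phi_j.$$
Here $\|f^{(j)}\|_{C^m}\le C2^{-j}$, while $|\nabla^ig^{(j)}|\le C_i2^{j(i+4-k')}$ on $\{d\le2^{-j}\}$. Thus, for a large $j_0$, the series
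$$u=u_0*\rho_{j_0}+\sum_{j\ge j_0}\big(f^{(j)}-\theta_jg^{(j)}\big)$$
converges in $C^{k+3}$ on a neighborhood of $K$. The partial sum over $j<J$ equals $u_0*\rho_J$ near $K$. Its $\db$ is $f*\rho_J-g*\rho_J$, which tends to $f$ uniformly on $K$, because $|g*\rho_J|\le C2^{J(5-k')}$ there. So $\db u=f$ on $K$.

Let $\mathcal H$ be the Hilbert space of restrictions to $K$ of functions in $W^{k+3,2}(\C^2)$. Then $C^{k+3}(K)\subset\mathcal H\subset C^k(K)$. Define $\mathcal T_kf$ as the solution of least norm in $\mathcal H$. This operator is linear and has closed graph, so it is bounded. Since $m\le(9c+1)k$, statement (c) follows.

(d)$\Rightarrow$(a). We use the Banach--Steinhaus argument familiar from nonsolvability theorems \cite{Ho}. Let $p,B,V,h$ be as in Definition \ref{peak}. Choose $\chi\in C_c^\infty(B)$ equal to $1$ on $B'=\{|z-p|<r\}$. Let $\mathcal F$ be the Fr\'echet space of smooth functions that vanish outside $V\cap B'$.

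For $\mu\in\mathcal F$, let $f_2$ be the Cauchy transform of $\mu$ in $z_1$, and put $f=f_2\,d\bar z_2$. This form is smooth and is $\db$-closed on $K$. By (d), there is $u\in C^1(\C^2)$ such that the continuous form $g=f-\db u$ vanishes on $K$. For $s\ge0$, test the equation $\db_1g_2-\db_2g_1=\mu$ against $\mathbf 1_V(1-\theta_j)\chi\exp(sh)$. The term containing $\nabla\theta_j$ tends to zero, since $g|_K=0$ and the set $\{0<d\le2^{-j}\}$ has volume $O(2^{-j})$. Only the term containing $\nabla\chi$ remains, so
$$\int\mu\exp(sh)\,dV=O(\exp(-sr^2))\qquad(s\to\infty).$$
By the Banach--Steinhaus theorem, the left side is at most $C\exp(-sr^2)\|\mu\|_{C^m}$ in modulus, with $C$ and $m$ independent of $\mu$ and $s$. This fails for $\mu=\mu_0\exp(-is\im h)$ and large $s$, where $0\le\mu_0\in\mathcal F$ is nonzero and supported in $\{\re h>-r^2/2\}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dom}]
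The set of exterior peak points of $K=\overline\Omega$ is semialgebraic. If (b) fails, this set contains a totally real Nash surface $M$. Near a generic $p\in M$, the sheets of $b\Omega$ cut out sectors, each lying in $\Omega$ or in $W$. By local connectedness exactly one sector lies in $\Omega$, and every sheet borders it. So there is exactly one other sector, and its closure is the complement of $\Omega$ near $p$.

Thus the polynomial $h$ of Definition \ref{peak} satisfies $\re h\le-|z-p|^2$ on $B'\setminus\Omega$, for a small closed ball $B'$ about $p$. For small $\delta>0$, the curves $\{h=\delta\}\cap B'$ lie in $\Omega$, and their boundaries lie in the compact subset $bB'\cap\{\re h\ge0\}$ of $\Omega$. These curves approach $p$ as $\delta\to0$. This contradicts the maximum principle for the plurisubharmonic function $-\log\dist(\cdot,b\Omega)$. Hence (b) holds, and so does (c).
\end{proof}

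Our first example shows that the loss of derivatives in Corollary \ref{dom} has the correct order of growth.

\begin{example}\label{ex1}
Let $\Omega=\triangle^2\cup\{|z_1|<1,\ 1+|z_1|^2<|z_2|<3\}$. This open set is pseudoconvex, and it is locally connected at all boundary points with $z_1\ne0$. Let $k\ge3$. If every $\db$-closed $(0,1)$ form in $C^m(\overline\Omega)$ has a solution in $C^k(\overline\Omega)$, then $m\ge2k-3$.
\end{example}

\begin{proof}
We may assume $m\ge k-1$. Let $V=\{|z_1|<1,\ 1<|z_2|<1+|z_1|^2\}$. Given $\mu\in C_c^\infty(V)$, form $f$ and $g=f-\db u$ as in the proof of (d)$\Rightarrow$(a), now with $u\in C^k$. By the open mapping theorem and Taylor's formula, $u$ can be chosen so that
$$|g|\le C\|\mu\|_{C^m}(|z_2|-1)^{k-1}\quad\text{on }V.$$
Let $\varphi=\chi(z_1)z_1^{2-2k}z_2^{-s}$, where $s\in\mathbb Z^+$ and $\chi\in C_c^\infty(\triangle)$ equals $1$ near $0$. Then $g\varphi$ is bounded on $V$, and integration by parts gives
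$$\Big|\int\mu\varphi\,dV\Big|\le C\|\mu\|_{C^m}\int_1^2(r-1)^{k-1}r^{-s}\,dr\le C\|\mu\|_{C^m}s^{-k}.$$
Take $\mu=\mu_0(\sqrt s\,z_1,s(|z_2|-1))\,\bar\varphi/|\varphi|$, where $\mu_0\ge0$ is a nonzero test function on $\{(\zeta,y)\in\C\times\R:0<y<|\zeta|^2\}$. For large $s$ the left side is comparable to $s^{k-3}$, while $\|\mu\|_{C^m}=O(s^m)$. Hence $k-3\le m-k$.
\end{proof}

The second example shows that the corollary does not extend to $\C^4$.

\begin{example}\label{ex2}
The semialgebraic domain
$$\Omega=\{(w,z)\in\C^2\times\C^2:|w|<1,\ |z|<1,\ |z|<2|w_1z_1+w_2z_2|\}$$
is pseudoconvex and is locally connected at every boundary point. The Bochner--Martinelli form $f=|w|^{-4}(\bar w_2\,d\bar w_1-\bar w_1\,d\bar w_2)$ is smooth and $\db$-closed near $\overline\Omega$, but $\db u=f$ has no solution on $\Omega$ that is continuous on $\overline\Omega$.
\end{example}

\begin{proof}
The function $|z|/|w_1z_1+w_2z_2|$ is plurisubharmonic off its polar hypersurface, so $\Omega$ is pseudoconvex. At boundary points with $z\ne0$, the defining hypersurfaces are smooth and transversal. The projection of $\Omega$ to the $w$ variable is the shell $\{\frac12<|w|<1\}$, and each fiber is a truncated complex cone over a disc in $\mathbb P^1$. It follows that $\Omega$ is connected, and is also locally connected at boundary points with $z=0$. Since $|w|\ge\frac12$ on $\overline\Omega$, the form $f$ is smooth near $\overline\Omega$.

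Suppose $u\in C(\overline\Omega)$ is a solution, and let $w^0$ be a point of the shell. For $w$ in a fixed neighborhood of $w^0$ and all small $\delta>0$, we have $(w,\delta\overline{w^0})\in\Omega$. Letting $\delta\to0$ shows that $\db u(\cdot,0)=f$ near $w^0$, and hence on the whole shell. By Stokes' theorem, $f\wedge dw_1\wedge dw_2$ then has integral zero over $\{|w|=\frac34\}$. This contradicts the Bochner--Martinelli formula.
\end{proof}

\end{document}
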